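\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Picard numbers of sextic surfaces and in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every integer from $1$ to $h^{1,1}=86$ is the Picard number of a sextic surface over $\Q$ with at most rational double points. This carries Sch\"utt's theorem on quintics to the next degree. In every degree $d\geq4$ we realise over $\Q$ all Picard numbers up to $(d^3-5d^2+18d-24)/2$, asymptotically three quarters of the range allowed by Hodge theory.
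\end{abstract}

\maketitle

\section{Introduction}

The Picard number $\rho$ of a smooth complex projective surface lies between $1$ and $h^{1,1}$. The Hodge number is constant in families, whereas $\rho$ jumps, and for surfaces of general type little is known about the values it takes. The basic test case is the following.

\begin{Problem}\label{prob}
Which integers from $1$ to $h^{1,1}=(2d^3-6d^2+7d)/3$ are Picard numbers of surfaces of degree $d$ in $\PP^3$?
\end{Problem}

As in \cite{S2}, we allow rational double points, and $\rho$ always means the geometric Picard number of the minimal resolution.

Complex quartics are governed by the theory of K3 surfaces. For quintics, Sch\"utt reached the maximum $45$ in \cite{S1}. He then proved in \cite{S2} that all values $1,\dots,45$ occur over $\Q$. (For smooth quintics, the largest value in the literature is $43$ \cite{YZ}.) In higher degree, we know of computations only for special surfaces and families. The Fermat sextic has the maximal Picard number $86$, see \cite{Be}. Heijne \cite{He} treated all Delsarte surfaces with rational double points; in each degree $d\geq6$ there are at most $83$ of them, with Picard numbers of size $O(d^2)$.

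Our main result settles Problem \ref{prob} in degree six.

\begin{Theorem}\label{thm}
Every integer from $1$ to $h^{1,1}=86$ is the Picard number of a sextic surface defined over $\Q$.
\end{Theorem}

The lower part of this range comes from a construction which works in all degrees.

\begin{Theorem}\label{thm:d}
Let $d\geq4$. Every integer from $1$ to
\[
R(d)=\tfrac12\,(d^3-5d^2+18d-24)
\]
is the Picard number of a surface of degree $d$ defined over $\Q$.
\end{Theorem}

For instance, $R(6)=60$, $R(7)=100$ and $R(8)=156$. The ratio $R(d)/h^{1,1}$ always exceeds $2/3$, and it tends to $3/4$. For $d\geq7$ we do not obtain the full range; to our knowledge it is open whether $h^{1,1}$ is attained in any such degree.

In place of the arithmetic deformations of \cite{S2}, we use three constructions.
\begin{itemize}
\item For Theorem \ref{thm:d}, we put all singularities in one plane and adjust their total Milnor number in steps of one. A theorem of Noether--Lefschetz type excludes unexpected curves.
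\item For $61\leq\rho\leq80$, we deform the cyclic sextic branched along two triangles of the Hesse configuration.
\item For $81\leq\rho\leq86$, we give explicit sextics. Their Picard numbers are determined by $j$-invariants and by character sums small enough to evaluate by hand.
\end{itemize}
The use of rational double points on coverings to reach large Picard numbers goes back to Persson \cite{Pe}.

Section \ref{s:pic} collects the tools. Sections \ref{s:NL} and \ref{s:low} prove Theorem \ref{thm:d}. Cyclic sextics are introduced in Section \ref{s:cyc}, and the last two sections supply the remaining values for Theorem \ref{thm}.

\section{Picard numbers of surfaces in $\PP^3$}\label{s:pic}

Let $X\subset\PP^3$ be a surface of degree $d$ with rational double points, $S$ its minimal resolution and $\mu=\mu(X)$ the number of exceptional curves. Then $S$ is simply connected, and $X$ is a rational homology manifold with $b_1=b_3=0$. The holomorphic two-forms on $S$ are given by residues, as in the smooth case, and correspond to forms of degree $d-4$. The space $H^2(S,\Q)$ is the orthogonal sum of $H^2(X,\Q)$ and the span of the exceptional curves. For $d=6$ we have $b_2(S)=106$ and $p_g=10$.

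Put $\omega=e^{2\pi i/3}$ and $K=\Q(\omega)$. We call the non-zero elements of $\NS(S)\otimes K$ \emph{algebraic classes}. Since $K$ is imaginary quadratic, Lefschetz' theorem identifies them with the non-zero elements of $H^2(S,K)$ of type $(1,1)$. Hodge numbers are listed as $(h^{2,0},h^{1,1},h^{0,2})$.

\subsection{Specialisation}

The following statement is due to Terasoma \cite{Te} and Andr\'e \cite[\S5]{An}. We recall the argument.

\begin{Lemma}\label{lem:Q}
Consider a family of surfaces with rational double points, defined over $\Q$, whose base $B$ is $\Q$-rational. Then some member over $\Q$ has the same Picard number as the very general complex member.
\end{Lemma}

\begin{proof}
Shrink $B$ so that the minimal resolutions form a smooth family. Let $\Gamma$ be the image of the \'etale fundamental group of $B$ acting on $H^2(S_b,\Q_\ell(1))$. By Hilbert irreducibility for $\ell$-adic Lie groups \cite[\S10.6]{Se}, the Galois group at $b$ surjects onto $\Gamma$ for all $b\in B(\Q)$ outside a thin set. For such $b$, every divisor class on $S_b$ has finite monodromy orbit. By the theorem of the fixed part, it stays of type $(1,1)$ throughout the family.
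\end{proof}

\subsection{Character sums}\label{ss:sums}

Let a finite abelian group $G$ act on $X$, and let $\psi\neq1$ be a character of $G$. Let $U\subset X/G$ be the open set above which $\psi$ is trivial on all stabilisers. Then $\psi$ defines a local system $L$ of rank one on $U$, and the $\psi$-eigenspace of $H^i(X)$ is $H^i_c(U,L)$. It vanishes for $i\neq2$. For $i=2$, its dimension is therefore the Euler number $e(U)$.

Suppose that $L$ is given by extracting a root of a function $\varphi$. At a good prime of $K$ with residue field $\F_q$, the trace of Frobenius on the eigenspace is, up to complex conjugation,
\begin{equation}\label{eq:trace}
\sum_{P\in U(\F_q)}\chi(\varphi(P)).
\end{equation}
Here $\chi$ is a character of $\F_q^\times$ of the same order as $\psi$, which will be $2$ or $3$. Our primes will be good for one of two standard reasons. Either $X$ has equisingular reduction and $q$ is prime to $|G|$, or $U\subset\PP^2$ is the complement of a divisor which keeps normal crossings upon reduction and $q$ is prime to the order of $\psi$. In both cases the eigenvalues of Frobenius have absolute value $q$.

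\subsection{Upper bounds}

We use two criteria. The second is a form of van Luijk's comparison of discriminants \cite{vL}.

\begin{Lemma}\label{lem:K}
Let $M\subset H^2(X,K)$ be a subspace with Hodge numbers $(1,1,0)$, cut out by automorphisms defined over $K$. Let $\tau\in K$ be the trace of Frobenius on $M$ at a good prime of norm $q$. If $M$ contains an algebraic class, then $|\tau-q\zeta|=q$ for some $\zeta$ with $\zeta^6=1$.
\end{Lemma}

\begin{proof}
The algebraic classes span a $K$-line, on which Frobenius acts by $q\zeta$ with $\zeta$ a root of unity in $K$. The other eigenvalue is $\tau-q\zeta$.
\end{proof}

\begin{Lemma}\label{lem:disc}
Let $T\subset H^2(X,\Q)$ be a sub-Hodge structure with Hodge numbers $(1,0,1)$ such that all $T\otimes\Q_\ell$ are Galois stable. Suppose that Frobenius at a good prime of prime norm $p$ has trace $a\in\Z\setminus p\Z$ on $T\otimes\Q_\ell$ for all $\ell\neq p$. Then $4p^2-a^2$ equals the discriminant $\Delta$ of $T$ up to a rational square.
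\end{Lemma}

\begin{proof}
Frobenius divided by $p$ is an isometry of a quadratic plane with non-zero trace, hence a rotation. Thus $a^2-4p^2\neq0$ is $-\Delta$ times a square in $\Q_\ell$. This holds for all $\ell\neq p$, so it holds in $\Q$.
\end{proof}

\section{Deformations fixing a plane section}\label{s:NL}

The next result is close to the Noether--Lefschetz theorems with base locus of Lopez \cite{Lo} and Brevik--Nollet \cite{BN}. We need a version in which only four coefficients move.

\begin{Proposition}\label{prop:NL}
Let $f$ be a form of degree $d\geq4$ in $x,y,z,w$. For $a\in\C^4$, let $X_a$ be defined by
\[
f_a=f+w^{d-1}(a_0w+a_1x+a_2y+a_3z).
\]
Assume that the general $X_a$ has at most rational double points. Let $r$ be the number of irreducible components of the curve $f=w=0$. Then $\rho(X_a)=\mu(X_a)+r$ for very general $a$.
\end{Proposition}

\begin{proof}
We work in the chart $w=1$. The affine part $U_a$ of $X_a$ is a general hyperplane section of the graph of $f$ in $\C^4$, so it is smooth. A general hyperplane section of a smooth quasi-projective threefold has the same fundamental group as the threefold \cite[Part II, 1.2]{GM}. Hence $H^1(U_a,\Q)=0$. It follows that the $\mu+r$ components of $D=S_a\setminus U_a$ have independent classes. Their span contains the hyperplane class, so it is non-degenerate by the Hodge index theorem. We must show that any $\gamma\in\NS(S_a)\otimes\Q$ orthogonal to this span is zero.

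Restrict $a$ to a Zariski open set over which the pairs $(S_a,D)$ and $(\C^3,U_a)$ form topologically locally trivial families. Since $a$ is very general, $\gamma$ stays algebraic under parallel transport. By orthogonality, $\gamma$ comes from a class in $H^2_c(U_a,\Q)=H_2(U_a,\Q)$. Let $\Gamma\in H_3(\C^3\setminus U_a,\Q)$ be the tube over that class. For a polynomial $P$, consider the germ of a holomorphic function
\[
I_P(a)=\int_\Gamma\frac{P\,dx\,dy\,dz}{f_a}.
\]
Up to a constant, $I_1$ is the period over $\gamma$ of a holomorphic two-form on $S_a$. So $I_1$ vanishes identically. For $P=x^iy^jz^k$ we deduce
\[
\partial_{a_0}^{\,i+j+k}I_P=\partial_{a_1}^i\partial_{a_2}^j\partial_{a_3}^kI_1=0.
\]
Thus every $I_P$ is a polynomial in $a_0$.

Now fix $a_1,a_2,a_3$ and let $a_0$ run through a loop. All $I_P$ and their $a_0$-derivatives return to their initial values. Hence $\Gamma$ and its transform have the same integrals against all forms $P\,dx\,dy\,dz/f_a^m$ with $m\geq1$. These forms span $H^3(\C^3\setminus U_a,\C)$ by the algebraic de Rham theorem \cite{Gr}. So $\Gamma$ is monodromy invariant in the pencil. The tube map is injective because $H_4(\C^3)=0$, so $\gamma$ is invariant as well.

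A multiple of $\gamma$ is therefore the class of a divisor on the generic fibre of the pencil, over the field $\C(a_0)$. The coordinate ring of the affine part of that fibre is a localisation of $\C[x,y,z]$, hence factorial. Thus $\gamma$ lies in the span of the components of $D$, and $\gamma=0$.
\end{proof}

\section{Picard numbers up to $R(d)$}\label{s:low}

\subsection{Three operations}

Fix linear forms $l_1,\dots,l_e\in\Q[x,y,z]$ defining distinct lines, no three of them concurrent. We consider forms $f\in\Q[x,y,z,w]$ of degree $e$ with $f|_{w=0}=l_1\cdots l_e$. Along the plane $w=0$, the surface $f=0$ can be singular only at the $\binom e2$ nodes $P$ of the arrangement. At such a node, the Morse lemma with parameter $w$ gives a local equation $uv+\phi(w)$. Put
\[
k_P=\operatorname{ord}\phi\in\{1,2,\dots,\infty\}.
\]
If $k_P$ is finite, then $P$ has type $A_{k_P-1}$, where $A_0$ means a smooth point.

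\begin{enumerate}
\item \emph{Truncation.} Let $1\leq m\leq e$. Adding $w^mG$ to $f$ changes $\phi$ by $G(P)w^m+O(w^{m+1})$. For general $G$ of degree $e-m$, this replaces each $k_P$ by $\min(k_P,m)$.
\item \emph{Products.} Multiply two forms attached to disjoint sets of lines. At a node within either set, $k_P$ is unchanged. At a node between the two sets, the factors serve as $u$ and $v$, so $k_P=\infty$.
\item \emph{Values $1$ and $2$.} Let $\Sigma$ be any set of nodes and $l\in\Q[x,y,z]$ a linear form vanishing at no node. The form
\[
l_1\cdots l_e+wl\sum_{P\in\Sigma}\ \prod_{l_i(P)\neq0}l_i
\]
has $k_P=1$ exactly on $\Sigma$. After truncation at $2$, all other nodes have $k_P=2$.
\end{enumerate}

\begin{Lemma}\label{lem:comb}
Let $2\leq m<e$, and let $D$ be an integer with $(m-2)(m-3)\leq D\leq(m-1)\binom e2$. Then there is a form $f$ as above with all $k_P\leq m$ and $\sum_P(m-k_P)=D$.
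\end{Lemma}

\begin{proof}
We use induction on $m$. The case $m=2$ is operation (3), so let $m\geq3$.

For $m\leq h\leq e$, apply the case $m-1$ to the first $h$ lines, multiply by the other $l_i$ and truncate at $m$. This yields all $D$ with
\[
(m-3)(m-4)+\binom h2\leq D\leq(m-1)\binom h2.
\]
There is no gap between the intervals for $h$ and $h+1$, since $(m-3)(m-4)+h-1\leq(m-2)\binom h2$. We are left with
\[
(m-2)(m-3)\leq D\leq(m-3)(m-4)+\binom m2-1=\tfrac12(3m^2-15m+22).
\]

Put $n=\lceil D/(m-1)\rceil$. Then
\begin{equation}\label{eq:n}
n(m-2)\leq D\leq n(m-1).
\end{equation}
Indeed, the left inequality follows from the lower bound on $D$ if $n\leq m-3$, and from $D\geq n(m-1)-(m-2)$ otherwise. Moreover $2n\leq3m-7$. For $m=3$ this holds because $D\leq2$, and for $m\geq4$ because $2D\leq(m-1)(3m-8)$.

Write $n=\binom b2+s$ with $0\leq s<b$. Then
\[
3(b+2s)-2n=4b+4s-b^2\leq 8b-4-b^2\leq12,
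\]
so $b+2s\leq m+1\leq e$. We can therefore divide the lines into one group of $b$, then $s$ pairs, and single lines. There are $n$ nodes inside the groups. By (3), we may prescribe the values $1$ and $2$ on them at will. Multiplying and truncating at $m$ gives $k_P=m$ at all other nodes. This realises every $D$ satisfying \eqref{eq:n}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:d}}

Apply Lemma \ref{lem:comb} with $e=d$ and $m=d-1$. The deformation in Proposition \ref{prop:NL} is a truncation at $d-1$, so it preserves all $k_P$. Its general member is smooth outside $w=0$. The very general member thus has
\[
\rho=d+\sum_P(k_P-1)=d+(d-2)\binom d2-D,
\]
and this takes all values from $d$ to $R(d)$.

For $1\leq r<d$, let $F\in\Q[x,y,z]$ define a reduced curve made of $r-1$ lines and a smooth curve of degree $d-r+1$. Take $f=F+wG$ with $G$ general. Then the general $X_a$ is smooth, and Proposition \ref{prop:NL} gives $\rho=r$.

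In all cases, Lemma \ref{lem:Q} provides a surface over $\Q$. \qed

\section{Cyclic sextics}\label{s:cyc}

\subsection{Eigenspaces}

Let $F(x,y,z)$ define a plane sextic with $\delta$ nodes and no other singularities. The surface
\[
X_F:\quad w^6=F(x,y,z)
\]
has $\delta$ singularities of type $A_5$. Under $\mu_6$, its primitive cohomology splits over $K$ into eigenspaces $V_1,\dots,V_5$, with $V_{6-j}=\overline{V_j}$. The holomorphic forms in $V_j$ correspond to $q(x,y,z)\,w^{j-1}$ with $\deg q=3-j$. By \ref{ss:sums}, each $V_j$ has dimension $e(\PP^2\setminus\{F=0\})=21-\delta$. So the Hodge numbers are
\[
V_1:(6,15-\delta,0),\qquad V_2:(3,18-\delta,0),\qquad V_3:(1,19-\delta,1).
\]
Let $n_j$ be the dimension of the algebraic part of $V_j$. Then
\begin{equation}\label{eq:rho}
\rho(X_F)=1+5\delta+2n_1+2n_2+n_3.
\end{equation}
For six lines in general position, $\delta=15$ and hence $n_1=0$.

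The double plane $\eta^2=F$ resolves to a K3 surface of Picard number $1+\delta+n_3$. By the local Torelli theorem, the very general member of an irreducible family of $\delta$-nodal sextics with $m$ moduli satisfies
\begin{equation}\label{eq:Tor}
n_3\leq19-\delta-m.
\end{equation}

\subsection{Trinodal lines}\label{ss:tri}

Call a line $L$ \emph{trinodal} if it passes through three nodes of $F$ and is not a component. Then $F|_L$ is a square, so $L$ splits on the double plane into curves $L^+$ and $L^-$. Their difference gives a class $D_L\in V_3$.

We compute intersections on the singular double plane. Two smooth curves through an $A_1$ point with different tangents have local intersection number $1/2$. Hence $L^+\cdot L^-=3/2$, and $(L^++L^-)^2=2$ gives $D_L^2=-4$. For two different trinodal lines,
\[
D_L\cdot D_{L'}=\begin{cases}0&\text{if they meet in a node of }F,\\ \pm2&\text{otherwise.}\end{cases}
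\]

\subsection{Smoothing a node}

\begin{Lemma}\label{lem:smooth}
Let $F_t$ be a family of nodal sextics over a small disc, in which one node $P$ of $F_0$ is smoothed and the others persist. Let $j\in\{1,2\}$. If $n_j(F_0)=0$, then $n_j(F_t)=0$ for all but countably many $t$.
\end{Lemma}

\begin{proof}
Write $X_t=X_{F_t}$. There is a $\mu_6$-equivariant splitting $H^2(X_t,\Q)=H^2(X_0,\Q)\oplus\Lambda$, where $\Lambda$ is spanned by the vanishing cycles of the $A_5$ point above $P$. Each non-trivial character of $\mu_6$ occurs once in $\Lambda$.

If the lemma fails, there is a non-zero flat rational class $\gamma=\gamma_0+\lambda$ in $V_j\oplus V_{6-j}$ on which the periods of all holomorphic two-forms vanish identically. As $t\to0$, the periods over $\lambda$ tend to zero and those over $\gamma_0$ tend to the periods on $X_0$. So $\gamma_0$ has type $(1,1)$ on $X_0$, and $\gamma_0=0$ by assumption. The $\mu_6$-translates of $\gamma=\lambda$ then span the part of $\Lambda$ in $V_j\oplus V_{6-j}$. Hence the holomorphic forms in $V_j$ have zero periods on all of $\Lambda$.

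On the other hand, $X_t$ has a local equation $w^6=uv+\varepsilon(t)$ with $\varepsilon(t)\neq0$ for $t\neq0$. If $q(P)\neq0$, the form attached to $qw^{j-1}$ is
\[
h(u,v,t)\,w^{j-1}\,dw\wedge du/u,\qquad h(0)\neq0.
\]
Join two adjacent sixth roots $w_1,w_2$ of $\varepsilon(t)$ by a segment. The circles $|u|=|v|$ above it sweep out a vanishing sphere, whose period is
\[
\pm2\pi i\,(h(0)+o(1))\,(w_2^j-w_1^j)/j.
\]
This is non-zero for small $t\neq0$, a contradiction.
\end{proof}

\section{Picard numbers 61 through 80}

For small $\alpha,\beta,\gamma$, consider the sextic
\begin{equation}\label{eq:Hesse}
F=l_0l_1l_2\cdot C,\qquad l_i=x+\omega^iy+\omega^{2i}z,\qquad C=xyz+\alpha x^3+\beta y^3+\gamma z^3.
\end{equation}
Since $l_0l_1l_2=x^3+y^3+z^3-3xyz$, this family is defined over $\Q$. Its central member $F_0$ consists of six lines in general position. Each non-zero parameter smooths one vertex of the triangle $xyz=0$.

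\subsection{The eigenspaces $V_1$ and $V_2$}

\begin{Lemma}\label{lem:Hesse}
Let $12\leq\delta\leq15$. Let the first $15-\delta$ parameters in \eqref{eq:Hesse} be very general and the others zero. Then $F$ has $\delta$ nodes and $n_1=n_2=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:smooth}, it suffices to show that $n_2(F_0)=0$. The Heisenberg group of order $27$, generated by $\theta=\operatorname{diag}(1,\omega,\omega^2)$ and the cyclic permutation of $x,y,z$, preserves $F_0$. Its centre acts on $X_{F_0}$ as $\mu_3\subset\mu_6$, hence non-trivially on $V_2$. So $V_2$ is the tensor product of the three-dimensional irreducible representation with a space $M$ with Hodge numbers $(1,1,0)$.

The six lines remain in general position modulo $2$, and $V_2$ belongs to a character of order $3$. We may thus apply \eqref{eq:trace} over $\F_4$. At a point of $\PP^2(\F_4)$ with $u=xyz\neq0$, we have $F_0=u(1+u)$. So $F_0$ is non-zero at exactly six points, and it equals $1$ there. The trace of Frobenius is therefore $6$ on $V_2$ and $2$ on $M$. If $\zeta^6=1$, then $|1-2\zeta|^2$ is odd, so $|2-4\zeta|\neq4$. By Lemma \ref{lem:K}, $M$ contains no algebraic class.
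\end{proof}

\subsection{Six trinodal lines}\label{ss:six}

For $i,j\in\{0,1,2\}$, let $P_{ij}$ be the point of $l_i\cap C$ near the $j$-th side of the triangle $xyz=0$. The map $\theta$ shifts the index $i$ cyclically. If $\alpha\beta\gamma\neq0$, then $\theta$ has no fixed point on the smooth cubic $C$, so it is a translation of order three. Since $P_{00},P_{01},P_{02}$ are collinear, so are $P_{i0},P_{i'1},P_{i''2}$ whenever $3\mid i+i'+i''$. By continuity, this holds for all small parameters.

The six permutations $(i,i',i'')$ of $(0,1,2)$ thus give six trinodal lines. Two of them share a node if and only if the permutations have opposite parity. By \ref{ss:tri}, two even and two odd lines have a Gram matrix made of two blocks $\left(\begin{smallmatrix}-4&\pm2\\ \pm2&-4\end{smallmatrix}\right)$. So their four classes are independent.

Rearrange the nine points as an array $(Q_{ik})_{1\leq i,k\leq3}$ whose rows lie on the lines $l_0,l_1,l_2$, whose columns lie on the even lines, and whose diagonal lies on an odd line.

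\subsection{Twenty families}

\begin{Proposition}\label{prop:mid}
For $12\leq\delta\leq15$ and $0\leq r\leq4$, there is a sextic $X_F$ over $\Q$ with Picard number $1+5\delta+r$.
\end{Proposition}

\begin{proof}
We construct a family of $\delta$-nodal plane sextics over a $\Q$-rational base with the following properties:
\begin{enumerate}
\item up to projective equivalence, it contains a sextic $F^*$ from Lemma \ref{lem:Hesse};
\item its members have $r$ trinodal lines with independent classes;
\item it has at least $19-\delta-r$ moduli.
\end{enumerate}
By (1) and semicontinuity, the very general member has $n_1=n_2=0$. By (2), (3) and \eqref{eq:Tor}, it has $n_3=r$. The proposition then follows from \eqref{eq:rho} and Lemma \ref{lem:Q}.

For $r=4$, take \eqref{eq:Hesse} with its $15-\delta$ free parameters. A nodal sextic has finitely many projective automorphisms. So it determines $\theta$, the triangle $l_0l_1l_2$ and hence the parameters up to finitely many choices. This gives (3), and \ref{ss:six} gives (2).

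For $r\leq3$, start from $F^*$ and move the array along the cubic. We keep the three rows collinear, and also the first $r$ of the following triples: first column, second column, diagonal. The new sextic is the union of the cubic and the three row lines.

Such an array is built from $6-r$ free points of the cubic by taking third intersection points of chords, an operation denoted by $\star$. For $r=0$, the free points are those of the first two columns. For $r=1$ we omit $Q_{31}$, and for $r=2$ also $Q_{32}$. For $r=3$, the free points are $Q_{22},Q_{32},Q_{33}$, and we put successively
\begin{gather*}
Q_{11}=Q_{22}\star Q_{33},\qquad Q_{12}=Q_{22}\star Q_{32},\qquad Q_{31}=Q_{32}\star Q_{33},\\
Q_{21}=Q_{11}\star Q_{31},\qquad Q_{13}=Q_{11}\star Q_{12},\qquad Q_{23}=Q_{21}\star Q_{22}.
\end{gather*}

It remains to specify the base. For $\delta=12$, it parametrises smooth plane cubics with $6-r$ points. This variety is irreducible, and choosing the points first shows that it is $\Q$-rational. It has dimension $15-r$, from which we subtract $\dim\mathrm{PGL}_3=8$ to count moduli.

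For $\delta=13,14,15$, we rescale the cubic of $F^*$ to
\[
xyz+x^3+y^3,\qquad xyz+x^3,\qquad xyz,
\]
respectively, and keep it fixed. Each free point moves on the component on which it starts. All components are $\Q$-rational, so the base is $\Q$-rational of dimension $6-r$. The projective automorphism group of the cubic has dimension $\delta-13$.

The sextic determines the cubic and the array up to finitely many choices, so (3) holds in both cases. On a Zariski neighbourhood of $F^*$, the construction is defined, the sextic is $\delta$-nodal and the nine points are distinct. The $r$ lines therefore keep their Gram matrix up to signs, which gives (2).
\end{proof}

\section{Top Picard numbers}

We shall use the genus two curves
\[
C_c:\quad \eta^2=f_c(s)=s^6+cs^3+1\qquad(c\neq\pm2).
\]
Note that $C_c\cong C_{-c}$. The Jacobian of $C_c$ is isogenous to $E_c^2$, where $E_c$ is the curve $v^2=(u+2)(u^3-3u+c)$; see \cite[Example 1]{Be}. The invariants of this quartic give
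\begin{equation}\label{eq:j}
j(E_c)=\frac{6912\,(2c+5)^3}{(2+c)(2-c)^3}.
\end{equation}

\subsection{Picard numbers 81, 82, 85 and 86}

For $c\in\Q\setminus\{\pm2\}$, put
\[
F_c=\prod_{f_c(\lambda)=0}(\lambda^2x-\lambda y+z)\in\Q[x,y,z].
\]
These six lines are tangent to a smooth conic, so they are in general position.

\begin{Proposition}
Define $c'$ by $c'^2=4c^2/(c^2-4)$. For $X_{F_c}$, we have $n_3=4$ if $E_c$ has complex multiplication, and $n_3=3$ otherwise. We have $n_2=3$ if $E_{c'}$ has complex multiplication by $K$, and $n_2=1$ otherwise.
\end{Proposition}

\begin{proof}
Let $Z$ be the smooth plane curve $u^6=f_c(s)$. Since $F_c(1,s+s',ss')=f_c(s)f_c(s')$, setting $w=uu'$ exhibits $X_{F_c}$ as the quotient of $Z\times Z$ by the antidiagonal $\mu_6$ and the exchange of factors. Hence
\[
V_j=\textstyle\bigwedge^2W_j,
\]
where $W_j\subset H^1(Z,K)$ is the corresponding four-dimensional eigenspace. As $W_3=H^1(C_c,K)$, we find $n_3=\rho(E_c\times E_c)$. This proves the first claim.

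The space $W_2$ comes from the curve $v^3=f_c(s)$, and it has $h^{1,0}=3$ and $h^{0,1}=1$. Divide this curve by $(s,v)\mapsto(\omega s,\omega v)$. In the coordinates $\xi=v/s$ and $\eta=s^3-s^{-3}$, the quotient is
\[
\eta^2=(\xi^3-c)^2-4,
\]
which is isomorphic to $C_{c'}$. Accordingly $W_2=N\oplus N'$ over $K$, where $N$ is an eigenspace of $\xi\mapsto\omega\xi$ in $H^1(C_{c'},K)$. The forms $d\xi/\eta$ and $\xi\,d\xi/\eta$ show that $N$ has $h^{1,0}=h^{0,1}=1$. So $N'$ is two-dimensional and purely of type $(1,0)$. Consider
\[
V_2=\textstyle\bigwedge^2N'\ \oplus\ \bigwedge^2N\ \oplus\ (N'\otimes N).
\]
The first summand has type $(2,0)$. The second has type $(1,1)$ and contributes $1$ to $n_2$. The $(1,1)$-part of the third is $N'\otimes N^{0,1}$. It contributes $2$ if the line $N^{0,1}$ is defined over $K$, and $0$ otherwise.

If $N^{0,1}$ is defined over $K$, then together with its conjugate it defines an elliptic factor of $\Jac(C_{c'})$ with complex multiplication by $K$. Conversely, if $E_{c'}$ has complex multiplication by $K$, then the whole Hodge decomposition of $H^1(C_{c'})$ is defined over $K$.
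\end{proof}

The curves with $j=0$ and $j=54000$ have complex multiplication by $K$, while a curve with non-integral $j$-invariant has no complex multiplication. From \eqref{eq:j} and $\rho=76+2n_2+n_3$, we obtain:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cc|cc|c}
c&c'&j(E_c)&j(E_{c'})&n_2&n_3&\rho\\ \hline
26/5&13/6&-15\cdot77^3/64&-2^{18}3^47^3/25&1&3&81\\
-5/2&10/3&0&-81\cdot35^3/4&1&4&82\\
10/3&-5/2&-81\cdot35^3/4&0&3&3&85\\
0&0&54000&54000&3&4&86
\end{array}
\]

\subsection{Picard number 83}

Let $\kappa=5/4$, define the linear form $t$ by $x+y+z=\kappa t$, and put
\[
F=(x^2-t^2)(y^2-t^2)(z^2-t^2).
\]
Since $\kappa\neq\pm1,\pm3$, the six lines are in general position. The same holds modulo $13$ and $19$, where $\kappa\equiv-2$ and $\kappa\equiv6$, respectively.

\begin{Proposition}
This sextic has $n_2=2$ and $n_3=3$. Hence $\rho(X_F)=83$.
\end{Proposition}

\begin{proof}
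\emph{Traces.} Put $g(x)=\chi(x^2-1)$, and let $*$ denote additive convolution on $\F_p$. Separating the line $t=0$, the sum \eqref{eq:trace} becomes
\[
(g*g*g)(\kappa)+\sum_{x\neq0,1}\chi(x(1-x))^2.
\]
The functions $g$ and $g*g$ are even. For the quadratic character, their values are:
\[
\begin{array}{cc|rrrrrrrrrr}
p&x&0&1&2&3&4&5&6&7&8&9\\ \hline
13&g&1&0&1&-1&-1&-1&1\\
&g*g&11&1&-2&-7&1&1&1\\ \hline
19&g&-1&0&-1&-1&-1&1&1&-1&1&1\\
&g*g&17&3&0&3&3&3&-5&-5&-5&-5
\end{array}
\]
So the trace on $V_3$ is $17+11=28$ at $p=13$, and $35+17=52$ at $p=19$. For $p=13$ and the cubic character with $\chi(2)=\omega$, we have:
\[
\begin{array}{c|ccccccc}
x&0&1&2&3&4&5&6\\ \hline
g&1&0&\omega&1&\omega&\omega&\omega^2\\
g*g&1+4\omega^2&3\omega&-2\omega^2&4+5\omega^2&3\omega^2&1+5\omega&\omega+5\omega^2
\end{array}
\]
So the trace on $V_2$ is $(25+15\omega)+(-1+3\omega)=24+18\omega$.

\emph{The space $V_3$.} The lines $x+y=0$, $x+z=0$ and $t=0$ are trinodal. The third meets the first two in nodes, so $n_3\geq3$ by \ref{ss:tri}. Suppose that $n_3=4$. Then the transcendental part of $V_3$ has rank two. Its trace $a$ is congruent modulo $p$ to the trace on $V_3$, and $|a|\leq2p$. The possibilities are:
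\[
\begin{array}{c|c|c}
p&a&\text{squarefree part of }4p^2-a^2\\ \hline
13&-24,\ -11,\ 2,\ 15&1,\ 555,\ 42,\ 451\\
19&-24,\ -5,\ 14,\ 33&217,\ 1419,\ 78,\ 355
\end{array}
\]
The two lists on the right are disjoint, contradicting Lemma \ref{lem:disc}. Thus $n_3=3$.

\emph{The space $V_2$.} The group $\mathfrak S_3$ permutes $x,y,z$. Let $M\subset V_2$ be the space of invariants of $y\leftrightarrow z$. We compute $M$ on the quotient, using the coordinates $m=y+z$ and $n=yz$. In the chart $t=1$,
\[
F=(x^2-1)\bigl((n+1)^2-m^2\bigr)=(x^2-1)(x-\kappa)^2\,(v^2-1),\qquad v=(n+1)/m.
\]
The loci $m=0$ and $t=0$ in the complement of $F=0$ are copies of $\mathbb G_m$ on which the local system is non-trivial. They contribute no cohomology. By the K\"unneth formula, $M$ is the tensor product of eigenspaces, of dimensions two and one, in the first cohomology of the curves
\[
u^3=(x^2-1)(x-\kappa)^2\qquad\text{and}\qquad u^3=v^2-1.
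\]
With $\xi=u/(x-\kappa)$ and $\eta=2x-\xi^3$, the first curve becomes $\eta^2=\xi^6-4\kappa\xi^3+4$. This is isomorphic to $C_{-5/2}$. By \eqref{eq:j}, both Jacobians are isogenous to powers of the curve with $j=0$. So the Hodge decomposition of $M$ is defined over $K$.

A $3$-cycle has three fixed points in $\PP^2$, all outside $F=0$, with eigenvalues $1,\omega,\omega^2$. By the Lefschetz formula, its trace on $V_2$ is $1+\omega+\omega^2=0$. Together with $\dim V_2=6$ and $\dim M=2$, this gives
\[
V_2=(\mathrm{std}\otimes M)\oplus(\mathrm{sgn}\otimes M'),\qquad\dim M'=2.
\]
The holomorphic forms in $V_2$ make up $\mathrm{std}\oplus\mathrm{sgn}$. So $M$ and $M'$ both have Hodge numbers $(1,1,0)$, and $M$ contributes $2$ to $n_2$.

At $p=13$, the trace on $M$ is
\[
\sum_xg(x)\chi(x-\kappa)^2\cdot\sum_vg(v)=(-5\omega)(1+4\omega)=20+15\omega.
\]
Hence the trace on $M'$ is $\tau=24+18\omega-2(20+15\omega)=-4(4+3\omega)$. An equality $|\tau-13\zeta|=13$ would force an associate of $4+3\omega$ to have trace $4$ over $\Q$. But these traces are $\pm2,\pm5,\pm7$. By Lemma \ref{lem:K}, $M'$ contains no algebraic class, so $n_2=2$.
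\end{proof}

\subsection{Picard number 84}

\begin{Proposition}
The sextic
\[
X:\quad(x_0^3+x_1^3+x_2^3+x_3^3)^2=8\,(x_0^3x_1^3+x_2^3x_3^3)
\]
has singularities $27A_1+12D_4$ and Picard number $84$.
\end{Proposition}

\begin{proof}
\emph{Singularities.} Put $y_i=x_i^3$ and $\sigma=\sum y_i$. The quotient of $X$ by $G=\mu_3^4/\mu_3$ is the quadric
\[
Q:\quad\sigma^2=8(y_0y_1+y_2y_3),
\]
a cone of rank three with vertex $[1,1,1,1]$. A point of $X$ is singular exactly when its image is singular on the section of $Q$ by the smallest coordinate subspace containing it. The vertex gives $27$ nodes. The coordinate planes cut out four smooth conics. The lines $y_0=y_1=0$ and $y_2=y_3=0$ meet $Q$ transversally.

The four lines $y_i=y_j=0$ with $i\in\{0,1\}$ and $j\in\{2,3\}$ are tangent to $Q$. Each gives three points of $X$ with local equation $\sigma^2=(\text{unit})\,x_i^3+(\text{unit})\,x_j^3$, hence of type $D_4$. This description is the same in every characteristic $p>3$.

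\emph{Eigenspaces.} Write the characters of $G$ as vectors in $(\Z/3\Z)^4$. The ten holomorphic forms on $X$ belong to the four permutations of $(0,1,1,1)$ and the six permutations of $(1,1,2,2)$, one each. The complement in $Q$ of three of the conics has Euler number $3-(6-4)=1$. The complement of all four has Euler number $3-(8-8)=3$.

By \ref{ss:sums}, the first four characters and their conjugates contribute $8$ to the transcendental rank. Each of the other six eigenspaces has Hodge numbers $(1,1,1)$. We claim that those for $(1,1,2,2)$ and $(2,2,1,1)$ contain no algebraic class, while the other four do. This gives
\[
\rho(X)=106-(8+2\cdot3+4\cdot2)=84.
\]

\emph{Lower bound.} Put
\[
g_\pm=y_0+y_3-(3\pm2\sqrt2)(y_1+y_2),\qquad q_k=x_0x_2+\omega^kx_1x_3.
\]
The equation of $X$ reads $g_+g_-+8q_0q_1q_2=0$. The curves $\Gamma_k=\{g_+=q_k=0\}$ add up to $3H$, where $H$ is the hyperplane class. The group $G$ permutes them through the character $(1,2,1,2)$.

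Suppose that they are all numerically equivalent, and hence equivalent to $H$. The local class groups of $X$ are killed by $2$ and $S$ is simply connected, so $2\Gamma_0$ is linearly equivalent to $2H$. Thus $2\Gamma_0$ is cut out by a quadric. The only quadric containing the complete intersection $\Gamma_0$ is $q_0$, and it cuts out $\Gamma_0+\{g_-=q_0=0\}$. So $g_-\in(g_+,q_0)$. This is impossible, since no non-zero combination of the cubes $x_i^3$ is divisible by $q_0$.

We obtain algebraic classes for $(1,2,1,2)$ and its conjugate. The symmetry $x_2\leftrightarrow x_3$ gives them for $(1,2,2,1)$ and its conjugate.

\emph{Upper bound.} The involution $[x_0,x_1,x_2,x_3]\mapsto[x_2,x_3,x_0,x_1]$ exchanges the two remaining eigenspaces. Its invariants in their sum form a rational Hodge structure $W$ with Hodge numbers $(1,1,1)$. It suffices to show that $W$ contains no algebraic class.

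For $p\equiv1\bmod3$, the trace $\tau_p$ of Frobenius on $W$ equals the trace on either eigenspace. So $\tau_p$ is the sum of $\chi(y_0y_1/y_2y_3)$ over the points of $Q(\F_p)$ with non-zero coordinates, where $\chi$ is a cubic character. The conic $\sigma=0$ contributes $p-3$. For $\sigma=1$, write
\[
y_0+y_1=\frac{1+r}2,\quad y_2+y_3=\frac{1-r}2,\quad y_0y_1=\frac{1+v}{16},\quad y_2y_3=\frac{1-v}{16}
\]
with $v\neq\pm1$. The pairs $(y_0,y_1)$ and $(y_2,y_3)$ have discriminants $(r^2\pm(2r-v))/4$. So the number of points with given $v$ is $p-2+N(v)$, where
\[
N(v)=\sum_{r\in\F_p}\left(\frac{r^4-(2r-v)^2}{p}\right).
\]
Since $\sum_{v\neq\pm1}\chi\bigl(\frac{1+v}{1-v}\bigr)=-1$, it follows that
\[
\tau_p=-1+\sum_{v\neq\pm1}\chi\Bigl(\frac{1+v}{1-v}\Bigr)N(v).
\]
The values of $N(v)$ are as follows:
\[
\begin{array}{c|rrrrrr}
v&0&\pm2&\pm3&\pm4&\pm5&\pm6\\ \hline
p=7&0&-1&3\\
p=13&-2&1&-3&5&1&-3
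\end{array}
\]
The ratio $(1+v)/(1-v)$ is a cube only for $v=0$ and, when $p=13$, for $v=\pm5$. Hence $\tau_7=-3$ and $\tau_{13}=-1$.

If $W$ contained an algebraic class, its transcendental part would have rank two and trace $a=\tau_p\pm p$. At $p=7$ we get $a\in\{4,-10\}$, and $4p^2-a^2$ has squarefree part $5$ or $6$. At $p=13$ we get $a\in\{12,-14\}$, with squarefree part $133$ or $30$. This contradicts Lemma \ref{lem:disc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Theorem \ref{thm:d} gives the values $1,\dots,60$, and Proposition \ref{prop:mid} gives $61,\dots,80$. The sextics of this section give $81,\dots,86$. All of these surfaces are defined over $\Q$. \qed

\end{document}
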